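\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\co}{co}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\title{A short proof of the stability of extended martingale transport}
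\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Pammer proved that a martingale coupling on the line, carrying an additional information parameter, can be approximated in the adapted weak topology by martingale couplings with any prescribed convergent marginals in the convex order. From this they obtained the stability of the associated weak martingale transport problem. We give a short proof of both theorems in their full generality. The approximating kernels come from one formula: the time value of each kernel is multiplied by a common deterministic factor, and the resulting potential function is replaced by its convex envelope. No decomposition into irreducible components, truncation or discretization is needed. The approximation theorem without parameter, due to Beiglb\"ock, Jourdain, Margheriti and Pammer, is not used and follows as a special case.
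\end{abstract}

{\bf Keywords:} Martingale couplings, Stability, Adapted weak topology, Convex order, Potential functions, Robust finance.

\section{Introduction}

Call prices at two maturities determine the risk-neutral laws $\mu$ and $\nu$ of an asset at these dates \cite{BrLi78}, but not its joint law. Robust price bounds are therefore computed by optimizing over all martingale couplings of $\mu$ and $\nu$ \cite{BeHePe13}. Since $\mu$ and $\nu$ are inferred from finitely many quotes, such bounds are useful only if they depend continuously on the marginals. The difficult half of this continuity is to show that a martingale coupling survives a small perturbation of its marginals.

On the real line, continuity of the value was established by Backhoff-Veraguas and Pammer \cite{BaPa22} and by Wiesel \cite{Wi23}. Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP22} then showed that every martingale coupling can be approximated together with its conditional laws, and applied this to weak martingale transport in \cite{BJMP23}. Jourdain and Pammer \cite{JoPa23} extended both results to couplings whose kernel also depends on a parameter describing the information available at the first date. Their extension yields stability for the subreplication of VIX futures, for American options and for shadow couplings. In higher dimension approximation fails in general \cite{BrJu22}; see \cite{Er26,MaWi26} for positive results under non-degeneracy assumptions.

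The proof in \cite{JoPa23} is the only one we know of for the extended theorem. It reduces to irreducible marginals and then to kernels that are piecewise constant in the parameter. It next splits the second marginals among the pieces, using the Lipschitz continuity of Wasserstein projections in the convex order and the inverse transform martingale coupling of \cite{JoMa20}. Finally it applies the main theorem of \cite{BJMP22} to each piece. That theorem has a long proof of its own, in which the kernels are truncated and contracted, their barycentres are repaired, and the remaining mass is coupled. The recent supermartingale version of Deng, Guo and Norgilas \cite{DeGuNo26} follows the scheme of \cite{BJMP22}.

Here we construct the approximation directly. Let $u_\rho(y)=\int|y-w|\,\rho(dw)$ be the potential function of $\rho$. If $\rho$ has mean $x$, then $G=u_\rho-|\cdot-x|$ is twice the time value of the calls priced by $\rho$, as a function of the strike. Over the kernels of a martingale coupling of $(\mu,\nu)$, the functions $G$ average to $D=u_\nu-u_\mu$. Perturbed marginals $(\mu^k,\nu^k)$ leave room for an average of only $D^k=u_{\nu^k}-u_{\mu^k}$. We share any shortfall proportionally: when the starting point moves from $x$ to $x^k$, we use the kernel with potential function
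\begin{equation}\label{eq:formula}
  \co\Big(|\cdot-x^k|+\Big(1\wedge\frac{D^k}{D}\Big)G\Big),
\end{equation}
where $\co$ denotes the convex envelope. This kernel has mean $x^k$. It converges to $\rho$, because $G$ vanishes at infinity and wherever $D$ does. The mixture of these kernels is below $\nu^k$ in the convex order, and an arbitrary martingale coupling bridges the remaining gap. Beyond standard measure-theoretic probability, we use only Strassen's theorem and elementary properties of potential functions.

The new ingredient is the proportional reduction in \eqref{eq:formula}, and the others have precedents. Convex envelopes of potential functions describe the infimum in the convex order, and serve in \cite{BJMP22,JoPa23} to truncate kernels. Both papers also reach a marginal below $\nu^k$ first and then append a martingale step. That any such step between nearly equal marginals is nearly trivial is used, for instance, in \cite[Section 3.1]{DeGuNo26}. Lemma \ref{lem:conditioning} below plays the part that a lemma of Eder \cite{Ed19} plays in \cite{JoPa23}. The passage from approximation to stability is the usual compactness argument of \cite{BaBePa19,BJMP23,JoPa23}, which we include with proofs for completeness.

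\subsection{Notation}

For a Polish metric space $S$ and $p\ge1$, let $\Pc(S)$ be the space of Borel probability measures with the weak topology, and $\Pc_p(S)$ the space of those with finite $p$-th moment, with the Wasserstein distance $\W_p$. We abbreviate $\int\varphi\,d\rho$ to $\rho(\varphi)$. The mean and the quantile function of $\rho\in\Pc_1(\R)$ are $\mean(\rho)$ and $F_\rho^{-1}$. The convex order $\rho\le_{cx}\rho'$ means that $\rho(\varphi)\le\rho'(\varphi)$ for all convex $\varphi\colon\R\to\R$. We write $C_0^+$ for the set of non-negative continuous functions on $\R$ that tend to $0$ at $\pm\infty$.

The information parameter lives in a Polish metric space $(\U,d_\U)$ with a base point $u_0$, and $z=(x,u)$ denotes a point of $\R\times\U$. The first marginals of measures $\bar\mu,\bar\mu^k$ on $\R\times\U$ are always called $\mu,\mu^k$. For $\nu\in\Pc_1(\R)$, the set $\Pi_M(\bar\mu,\nu)$ of extended martingale couplings consists of the measures $\pi(dz,dy)=\bar\mu(dz)\,\pi_z(dy)$ with $y$-marginal $\nu$ and $\mean(\pi_z)=x$ for $\bar\mu$-a.e.\ $z$. Finally, $J(\pi)$ is the image of $\bar\mu$ under $z\mapsto(z,\pi_z)$. Adapted weak convergence of $\pi^k$ to $\pi$ means weak convergence of $J(\pi^k)$ to $J(\pi)$, and the adapted Wasserstein distance is $\AW_p(\pi,\pi')=\W_p(J(\pi),J(\pi'))$, computed in $\Pc_p(\R\times\U\times\Pc_p(\R))$.

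\subsection{Organization of the paper}

The two theorems are stated for Wasserstein topologies in Section \ref{sec:main}, and proved for general growth functions in Section \ref{sec:proofs}. Subsections \ref{ssec:topology} and \ref{ssec:potential} recall classical facts. The approximation theorem is proved in Subsection \ref{ssec:approximation}, and stability is deduced in Subsection \ref{ssec:stability}.

\section{Main results}\label{sec:main}

\subsection{Approximation of extended martingale couplings}

Fix $p\ge1$. The first statement contains \cite[Theorem 2.1]{JoPa23}. When $\U$ is a single point, it is \cite[Theorem 2.6]{BJMP22}.

\begin{theorem}\label{thm:intro.approximation}
Suppose that $(\bar\mu^k,\nu^k)\to(\bar\mu,\nu)$ in $\Pc_p(\R\times\U)\times\Pc_p(\R)$ and that $\mu^k\le_{cx}\nu^k$ for all $k$. For each $\pi\in\Pi_M(\bar\mu,\nu)$ there are $\pi^k\in\Pi_M(\bar\mu^k,\nu^k)$ with $\AW_p(\pi^k,\pi)\to0$. In particular, $\pi^k\to\pi$ and $J(\pi^k)\to J(\pi)$ weakly.
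\end{theorem}

\subsection{Stability of the transport problem}

The extended weak martingale transport problem with cost $C$ is
\begin{equation}\label{eq:problem}
  V_C(\bar\mu,\nu):=\inf_{\pi\in\Pi_M(\bar\mu,\nu)}\int C(z,\pi_z)\,\bar\mu(dz)=\inf_{\pi\in\Pi_M(\bar\mu,\nu)}J(\pi)(C).
\end{equation}

\begin{assumption}\label{ass:A}
The cost $C\colon\R\times\U\times\Pc_p(\R)\to\R$ is continuous, convex in its last argument, and bounded in absolute value by a multiple of $1+|x|^p+d_\U^p(u,u_0)+\int|y|^p\,\rho(dy)$.
\end{assumption}

The second statement is \cite[Theorem 2.2]{JoPa23}.

\begin{theorem}\label{thm:intro.stability}
Under Assumption \ref{ass:A}, the infimum in \eqref{eq:problem} is attained and $V_C$ is continuous on the set of $(\bar\mu,\nu)\in\Pc_p(\R\times\U)\times\Pc_p(\R)$ with $\mu\le_{cx}\nu$. If $(\bar\mu^k,\nu^k)\to(\bar\mu,\nu)$ in this set and $\pi^k$ is optimal for $(\bar\mu^k,\nu^k)$, then:
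\begin{enumerate}[label=(\roman*)]
\item every weak accumulation point of $(\pi^k)_{k\in\N}$ is optimal for $(\bar\mu,\nu)$;
\item if $C$ is strictly convex in its last argument, the optimizer $\pi$ for $(\bar\mu,\nu)$ is unique and $\AW_p(\pi^k,\pi)\to0$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Growth functions}\label{ssec:topology}

The application to VIX futures in \cite{JoPa23} requires more general topologies, which cost us no extra work. Let $S$ be a Polish space and $h\colon S\to[1,\infty)$ be continuous. We give $\Pc_h(S):=\{\rho\in\Pc(S):\rho(h)<\infty\}$ the topology generated by the maps $\rho\mapsto\rho(\varphi)$, $\varphi\in C_b(S)\cup\{h\}$. This space is Polish, and countably many of these maps generate its topology. Let $\Phi_h(S)$ be the set of continuous $\varphi$ for which $\varphi/h$ is bounded. By the usual criterion for convergence of means \cite[Chapter 4]{Ka02},
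\begin{equation}\label{eq:ui}
  \rho^k\to\rho\text{ in }\Pc_h(S)\iff\rho^k\to\rho\text{ weakly and $h$ is uniformly integrable under }(\rho^k)_{k\in\N},
\end{equation}
and in that case $\rho^k(\varphi)\to\rho(\varphi)$ for all $\varphi\in\Phi_h(S)$.

From here on, $\X$ and $\Y$ are non-empty Polish subspaces of $\R$ and $\Z:=\X\times\U$. As $\X$ and $\Y$ are Borel sets, measures on them are also measures on $\R$. We fix continuous functions $\bar f\colon\Z\to[1,\infty)$ and $g\colon\Y\to[1,\infty)$ such that
\begin{equation}\label{eq:growth}
  \sup_{(x,u)\in\Z}\frac{|x|}{\bar f(x,u)}<\infty\quad\text{and}\quad\sup_{y\in\Y}\frac{|y|}{g(y)}<\infty.
\end{equation}
This is the setting of \cite[Section 3.1]{JoPa23}. By \eqref{eq:ui} and \eqref{eq:growth}, convergence of $(\bar\mu^k,\nu^k)$ to $(\bar\mu,\nu)$ in $\Pc_{\bar f}(\Z)\times\Pc_g(\Y)$ implies $\W_1(\mu^k,\mu)+\W_1(\nu^k,\nu)\to0$. On $\Z\times\Pc_g(\Y)$ we use the growth function
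\[
  H(z,\rho):=\bar f(z)+\rho(g).
\]
The topologies of Section \ref{sec:main} correspond to $\X=\Y=\R$, $\bar f(x,u)=1+|x|^p+d_\U^p(u,u_0)$ and $g(y)=1+|y|^p$.

\subsection{Potential functions}\label{ssec:potential}

For $\rho\in\Pc_1(\R)$, recall that $u_\rho(y)=\int|y-w|\,\rho(dw)$. We use four classical facts. See \cite{Ch77} or \cite[Section 4]{BeJu16} for the first three, and \cite[Theorem 8]{St65} for the last.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A function $v\colon\R\to\R$ equals $u_\rho$ for some $\rho\in\Pc_1(\R)$ with mean $x$ if and only if $v$ is convex and $v-|\cdot-x|\in C_0^+$. Then $\rho((-\infty,y])=(1+v'_+(y))/2$, where $v'_+$ is the right derivative.
\item\label{P2} $\rho\le_{cx}\rho'$ if and only if $u_\rho\le u_{\rho'}$.
\item\label{P3} $\|u_\rho-u_{\rho'}\|_\infty\le\W_1(\rho,\rho')$. If $u_{\rho^k}\to u_\rho$ pointwise, then $\rho^k\to\rho$ weakly.
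\item\label{P4} (Strassen) If $\rho\le_{cx}\rho'$, there is a probability kernel $(M_w)_{w\in\R}$ with $\int M_w\,\rho(dw)=\rho'$ and $\mean(M_w)=w$ for $\rho$-a.e.\ $w$.
\end{enumerate}
The convex envelope $\co v$ of a continuous function $v\colon\R\to[0,\infty)$ is its greatest convex minorant. It is given by
\begin{equation}\label{eq:co}
  \co v(y)=\inf\big\{t\,v(y+(1-t)s)+(1-t)\,v(y-ts):t\in[0,1]\cap\mathbb Q,\ s\in\mathbb Q\big\},
\end{equation}
a formula that we need only for measurability.

\subsection{Construction of the approximating couplings: proof of Theorem \ref{thm:intro.approximation}}\label{ssec:approximation}

We prove the following general form of Theorem \ref{thm:intro.approximation}, which contains \cite[Theorem 3.5]{JoPa23}.

\begin{theorem}\label{thm:approximation}
Suppose that $(\bar\mu^k,\nu^k)\to(\bar\mu,\nu)$ in $\Pc_{\bar f}(\Z)\times\Pc_g(\Y)$ and that $\mu^k\le_{cx}\nu^k$ for all $k$. For each $\pi\in\Pi_M(\bar\mu,\nu)$ there are $\pi^k\in\Pi_M(\bar\mu^k,\nu^k)$ such that $\pi^k\to\pi$ weakly and $J(\pi^k)\to J(\pi)$ in $\Pc_H(\Z\times\Pc_g(\Y))$.
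\end{theorem}

The only auxiliary result is a standard remark on conditional expectations.

\begin{lemma}\label{lem:conditioning}
Let $Z^k\to Z$ almost surely in $\Z$, and let $\xi^k\to\psi(Z)$ in $L^1$ for a Borel function $\psi$. Then $\E[\xi^k|Z^k]\to\psi(Z)$ in $L^1$.
\end{lemma}

\begin{proof}
For $\chi\in C_b(\Z)$, since conditional expectation contracts $L^1$,
\[
  \|\E[\xi^k|Z^k]-\psi(Z)\|_1\le\|\xi^k-\chi(Z^k)\|_1+\|\chi(Z^k)-\psi(Z)\|_1\longrightarrow2\|\chi(Z)-\psi(Z)\|_1.
\]
The limit can be made arbitrarily small, as $C_b(\Z)$ is dense in $L^1(\law(Z))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approximation}]
By Skorokhod's representation theorem, choose $Z^k=(X^k,U^k)\sim\bar\mu^k$ and $Z=(X,U)\sim\bar\mu$ with $Z^k\to Z$ almost surely. Let $\F$ be the $\sigma$-field generated by all these variables. The random measure $\rho:=\pi_Z$ has mean $X$ almost surely.

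\medskip
{\bf Step 1: Reducing the time values.} Set
\[
  G:=u_\rho-|\cdot-X|,\qquad D:=u_\nu-u_\mu,\qquad D^k:=u_{\nu^k}-u_{\mu^k}.
\]
By \ref{P1}--\ref{P3}, we have $G\in C_0^+$ almost surely, $D^k\ge0$ and $\|D^k-D\|_\infty\to0$. Moreover, $\E[G(y)]=D(y)$ for every $y$. Applying this to a countable dense subset of $\{D=0\}$ and using the continuity of $G$, we find that almost surely
\begin{equation}\label{eq:zeros}
  G=0\quad\text{on }\{D=0\}.
\end{equation}
For the rest of this step we work outside the null sets met so far. Define
\[
  r^k:=\begin{cases}1\wedge(D^k/D)&\text{on }\{D>0\},\\0&\text{on }\{D=0\},\end{cases}
  \qquad\qquad v^k:=|\cdot-X^k|+r^kG.
\]
The deterministic function $r^k$ takes values in $[0,1]$ and is continuous on the open set $\{D>0\}$. With \eqref{eq:zeros}, this gives $r^kG\in C_0^+$. Since $|\cdot-X^k|\le\co v^k\le v^k$, property \ref{P1} provides $\rho^k\in\Pc_1(\R)$ with
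\begin{equation}\label{eq:mean}
  u_{\rho^k}=\co v^k\quad\text{and}\quad\mean(\rho^k)=X^k.
\end{equation}
The random measure $\rho^k$ is $\F$-measurable, by \eqref{eq:co} and the formula in \ref{P1}. As $r^kD\le D^k$,
\begin{equation}\label{eq:order}
  \E[u_{\rho^k}(y)]\le\E[v^k(y)]=u_{\mu^k}(y)+r^k(y)D(y)\le u_{\nu^k}(y),\qquad y\in\R.
\end{equation}

We now check that $\rho^k\to\rho$. Fix an outcome and $\epsilon>0$. The set $\{G\ge\epsilon\}$ is compact and, by \eqref{eq:zeros}, contained in $\{D>0\}$. So there is $\delta>0$ with $D\ge\delta$ on this set, and there $1-r^k\le\|D^k-D\|_\infty/\delta$. Since $u_\rho=|\cdot-X|+G$, it follows that
\[
  e^k:=\|v^k-u_\rho\|_\infty\le|X^k-X|+\|(1-r^k)G\|_\infty\le|X^k-X|+\epsilon+\frac{\|G\|_\infty}{\delta}\|D^k-D\|_\infty.
\]
Hence $e^k\to0$. The function $u_\rho-e^k$ is a convex minorant of $v^k$, so $u_\rho-e^k\le\co v^k\le u_\rho+e^k$. By \ref{P3},
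\begin{equation}\label{eq:kernels}
  \rho^k\to\rho\quad\text{weakly, almost surely.}
\end{equation}

\medskip
{\bf Step 2: Reaching the second marginal.} On an extension of the probability space, let $T$ be uniform on $(0,1)$ and independent of $\F$. Put
\[
  Y:=F_\rho^{-1}(T),\qquad\tilde Y^k:=F_{\rho^k}^{-1}(T).
\]
Given $\F$, these variables have laws $\rho$ and $\rho^k$; in particular $(Z,Y)\sim\pi$. Weak convergence implies convergence of quantile functions outside a countable set, so \eqref{eq:kernels} gives $\tilde Y^k\to Y$ almost surely.

Inequality \eqref{eq:order} reads $\E|\tilde Y^k-y|\le u_{\nu^k}(y)$. Thus $\tilde Y^k$ is integrable and $\law(\tilde Y^k)\le_{cx}\nu^k$. Take any kernel $M^k$ given by \ref{P4} for this pair. On a further extension, let $Y^k$ have conditional law $M^k_{\tilde Y^k}$ given $\F$ and $T$. Then, using \eqref{eq:mean},
\[
  Y^k\sim\nu^k,\qquad\E[Y^k|\F,T]=\tilde Y^k,\qquad\E[Y^k|\F]=X^k,
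\]
so that $\pi^k:=\law(Z^k,Y^k)$ belongs to $\Pi_M(\bar\mu^k,\nu^k)$.

To see that the last martingale step is small, let $\theta(y):=\sqrt{1+y^2}$ and
\[
  B(a,b):=\theta(b)-\theta(a)-\theta'(a)(b-a)\ge0.
\]
Since $\theta'$ is bounded, the martingale property and Fatou's lemma give
\[
  \limsup_{k\to\infty}\E[B(\tilde Y^k,Y^k)]=\limsup_{k\to\infty}\big(\nu^k(\theta)-\E[\theta(\tilde Y^k)]\big)\le\nu(\theta)-\E[\theta(Y)]=0.
\]
By Taylor's formula, $B(a,b)\ge\frac12\epsilon^2\theta''(R+\epsilon)>0$ whenever $|a|\le R$ and $|b-a|\ge\epsilon$. As $(\tilde Y^k)_{k\in\N}$ is tight, Markov's inequality shows that $Y^k-\tilde Y^k\to0$ in probability. Hence $Y^k\to Y$ in probability, and $\pi^k\to\pi$ weakly.

\medskip
{\bf Step 3: Conditioning.} Let $\varphi\in\Phi_g(\Y)$. The variables $Y^k$ and $Y$ lie in $\Y$ almost surely, so $\varphi(Y^k)\to\varphi(Y)$ in probability, and then in $L^1$ by \eqref{eq:ui}. Therefore $\xi^k:=\E[\varphi(Y^k)|\F]$ converges in $L^1$ to $\E[\varphi(Y)|\F]=\pi_Z(\varphi)$. Lemma \ref{lem:conditioning} yields
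\[
  \pi^k_{Z^k}(\varphi)=\E[\xi^k|Z^k]\longrightarrow\pi_Z(\varphi)\quad\text{in }L^1.
\]
Countably many such $\varphi$ generate the topology of $\Pc_g(\Y)$, so $(Z^k,\pi^k_{Z^k})\to(Z,\pi_Z)$ in probability in $\Z\times\Pc_g(\Y)$. Their laws $J(\pi^k)$ thus converge weakly to $J(\pi)$. Finally,
\[
  J(\pi^k)(H)=\bar\mu^k(\bar f)+\nu^k(g)\longrightarrow\bar\mu(\bar f)+\nu(g)=J(\pi)(H).\qedhere
\]
\end{proof}

\subsection{From approximation to stability: proof of Theorem \ref{thm:intro.stability}}\label{ssec:stability}

The general form of Theorem \ref{thm:intro.stability} is \cite[Theorem 3.11]{JoPa23}, which we restate and prove.

\begin{assumption}\label{ass:B}
The cost $C$ belongs to $\Phi_H(\Z\times\Pc_g(\Y))$, and $C(z,\cdot)$ is convex for every $z\in\Z$.
\end{assumption}

\begin{theorem}\label{thm:stability}
Under Assumption \ref{ass:B}, the infimum in \eqref{eq:problem} is attained and $V_C$ is continuous on the set of $(\bar\mu,\nu)\in\Pc_{\bar f}(\Z)\times\Pc_g(\Y)$ with $\mu\le_{cx}\nu$. If $(\bar\mu^k,\nu^k)\to(\bar\mu,\nu)$ in this set and $\pi^k$ is optimal for $(\bar\mu^k,\nu^k)$, then:
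\begin{enumerate}[label=(\roman*)]
\item\label{it:1} every weak accumulation point of $(\pi^k)_{k\in\N}$ is optimal for $(\bar\mu,\nu)$;
\item\label{it:2} if every $C(z,\cdot)$ is strictly convex, the optimizer $\pi$ for $(\bar\mu,\nu)$ is unique, $\pi^k\to\pi$ weakly, and $J(\pi^k)\to J(\pi)$ in $\Pc_H(\Z\times\Pc_g(\Y))$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:approximation} gives upper semicontinuity. The rest follows from two known lemmas, compactness and Jensen's inequality; compare \cite[Section 2]{BaBePa19} and \cite[Appendix A]{BJMP23}. We prove them after the theorem.

\begin{lemma}\label{lem:compact}
Let $(\bar\mu^k,\nu^k)\to(\bar\mu,\nu)$ in $\Pc_{\bar f}(\Z)\times\Pc_g(\Y)$ and $\pi^k\in\Pi_M(\bar\mu^k,\nu^k)$. Along a subsequence, $J(\pi^k)$ converges in $\Pc_H(\Z\times\Pc_g(\Y))$ to some $P=\bar\mu(dz)\,P_z(d\rho)$, and $\pi^k$ converges weakly to a coupling $\pi\in\Pi_M(\bar\mu,\nu)$ with kernel $\pi_z=\int\rho\,P_z(d\rho)$.
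\end{lemma}

\begin{lemma}\label{lem:jensen}
Let $Q\in\Pc(\Pc_g(\Y))$ have barycentre $\bar\rho:=\int\rho\,Q(d\rho)\in\Pc_g(\Y)$, and let $\Psi\colon\Pc_g(\Y)\to\R$ be continuous, convex and $Q$-integrable. Then $\Psi(\bar\rho)\le Q(\Psi)$. If $\Psi$ is strictly convex, equality forces $Q=\delta_{\bar\rho}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Along a subsequence as in Lemma \ref{lem:compact}, applying Lemma \ref{lem:jensen} to $P_z$ and $C(z,\cdot)$ for $\bar\mu$-a.e.\ $z$ gives
\begin{equation}\label{eq:chain}
  V_C(\bar\mu,\nu)\le J(\pi)(C)\le P(C)=\lim_kJ(\pi^k)(C).
\end{equation}
When $\mu\le_{cx}\nu$, the set $\Pi_M(\bar\mu,\nu)$ is non-empty by \ref{P4}. Using \eqref{eq:chain} for a minimizing sequence with constant marginals shows that the infimum is attained.

Now let $\pi^k$ be optimal for $(\bar\mu^k,\nu^k)$. Theorem \ref{thm:approximation}, applied to an optimizer for $(\bar\mu,\nu)$, yields
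\[
  \limsup_{k\to\infty}J(\pi^k)(C)=\limsup_{k\to\infty}V_C(\bar\mu^k,\nu^k)\le V_C(\bar\mu,\nu).
\]
So every subsequence has a further subsequence for which all terms in \eqref{eq:chain} are equal. This proves the continuity of $V_C$ and \ref{it:1}.

Under strict convexity, the midpoint of two distinct optimizers would have a strictly smaller cost, so the optimizer $\pi$ is unique. Equality in \eqref{eq:chain} and Lemma \ref{lem:jensen} force $P_z=\delta_{\pi_z}$ for $\bar\mu$-a.e.\ $z$, that is, $P=J(\pi)$. The limits do not depend on the subsequence, which proves \ref{it:2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
The finite measures $g\,\nu^k$ converge weakly on $\Y$. By Prokhorov's theorem there are non-empty compact sets $L_n\subseteq\Y$ such that $g_n:=g\mathbf 1_{\Y\setminus L_n}$ satisfies $\nu^k(g_n)\le4^{-n}$ for all $k$ and $n$. The set
\[
  A_m:=\{\rho\in\Pc_g(\Y):\rho(g_n)\le2^{-n}\text{ for all }n\ge m\}
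\]
is tight and integrates $g$ uniformly, so it is relatively compact in $\Pc_g(\Y)$. Markov's inequality gives $J(\pi^k)(\Z\times A_m^c)\le2^{1-m}$. Since $(\bar\mu^k)_{k\in\N}$ is tight, so is $(J(\pi^k))_{k\in\N}$. Moreover,
\[
  \int\Big(\rho(g)-\max_{L_n}g\Big)^+J(\pi^k)(dz,d\rho)\le\nu^k(g_n)\le4^{-n}.
\]
Together with \eqref{eq:ui} for $\bar\mu^k$, this shows that $H$ is uniformly integrable under $(J(\pi^k))_{k\in\N}$. Hence a subsequence converges in $\Pc_H(\Z\times\Pc_g(\Y))$ to some $P$, whose first marginal is $\bar\mu$.

Define $\pi$ from $P$ as in the statement. Testing against $(z,\rho)\mapsto\int\varphi(z,y)\,\rho(dy)$, with $\varphi$ bounded and Lipschitz, shows that $\pi^k\to\pi$ weakly along this subsequence. In particular, $\pi$ has $y$-marginal $\nu$. The function $(z,\rho)\mapsto|\mean(\rho)-x|$ lies in $\Phi_H(\Z\times\Pc_g(\Y))$ by \eqref{eq:growth}. Its integral vanishes under each $J(\pi^k)$, hence under $P$. Thus $\pi\in\Pi_M(\bar\mu,\nu)$.
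\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jensen}]
Let $\rho_1,\rho_2,\dots$ be independent with law $Q$. The strong law of large numbers, applied to countably many test functions, gives $\frac1n\sum_{i\le n}\rho_i\to\bar\rho$ in $\Pc_g(\Y)$ almost surely. Therefore
\[
  \Psi(\bar\rho)=\lim_{n\to\infty}\Psi\Big(\frac1n\sum_{i\le n}\rho_i\Big)\le\lim_{n\to\infty}\frac1n\sum_{i\le n}\Psi(\rho_i)=Q(\Psi).
\]
Grouping the $\rho_i$ in pairs gives in the same way $\Psi(\bar\rho)\le\E[\Psi((\rho_1+\rho_2)/2)]$. If $\Psi$ is strictly convex, the right-hand side is strictly less than $Q(\Psi)$ unless $\rho_1=\rho_2$ almost surely, that is, unless $Q=\delta_{\bar\rho}$.
\end{proof}

\end{document}
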